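\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sP}{\mathcal{P}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Pic}{Pic}

\title{Jumping fibres of Mori contractions of maximal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, in all dimensions, the general jumping fibres of Mori fibre spaces of maximal length over a smooth base. There are exactly three local models, and in relative dimension $d$ every component of the jumping locus has codimension $d+2$ or $d+3$.
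\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $X$ be a quasi-projective manifold, and let $\varphi\colon X\to Y$ be an elementary Mori contraction whose general fibre has dimension $d\geq 1$. Its length, the least anticanonical degree of a contracted rational curve, is at most $d+1$. When equality holds we say that $\varphi$ has \emph{maximal length}. The general fibre is then $\PP^d$ by the theorem of Cho, Miyaoka and Shepherd-Barron \cite{CMS02}, and H\"oring and Novelli determined the limits of these projective spaces:

\begin{theorem}\cite[Thm.1.3]{HN13}\label{theoremHN}
A contraction of maximal length is a $\PP^d$-bundle wherever it is equidimensional. In general it is dominated birationally by a $\PP^d$-bundle over a modification of $Y$.
\end{theorem}

What remains to be understood is the \emph{jumping locus}
$$
Z:=\{y\in Y \ | \ \dim\varphi^{-1}(y)>d\}
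$$
and the fibres above it. This problem is raised in \cite[\S1.3]{HN13}, and for scrolls it is a classical question of adjunction theory. Beltrametti and Sommese conjectured that $Z$ has codimension at least $d+2$ (\cite[Conj.14.1.10]{BS95}, cf.\ \cite[Conj.1.6]{HN13}); for very ample polarisations Wi\'sniewski \cite{Wis91} obtained the bound $d+1$. Jumping fibres of dimension $d+1$ are understood through the work of Andreatta, Ballico and Wi\'sniewski \cite{AW93, BW96}. Contractions from fourfolds to threefolds were classified by Kachi \cite{Kac97} and by Andreatta and Wi\'sniewski \cite{AW98}. These classifications use relative base point freeness, which requires the fibre to be small compared with the length. However jumping fibres can be large:

\begin{example}\label{examplemodels}
Let $V$ be a vector space of dimension $m$, and let $H$ be one of the following varieties of subspaces of $V$:
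\begin{itemize}
\item[(I)] $m=d+2$ and $H=G(d+1,V)\simeq\PP^{d+1}$;
\item[(II)] $m=d+2$ and $H=G(2,V)$;
\item[(III)] $m=d+3$ is even and $H=IG(2,V)$, the variety of planes that are isotropic for a symplectic form.
\end{itemize}
Set $X_H:=\{(v,\Lambda)\in V\times H \ | \ v\in\Lambda\}$. The projection $X_H\to V$ is an elementary contraction with $K_{X_H}^*=\sO_H(d+1)$. It is a $\PP^d$-bundle over $V\setminus 0$, and its fibre over $0$ is $H$. For $d=1$ the first two models coincide. These examples come from well-known manifolds with two projective bundle structures, cf.\ \cite[\S3]{BW96} and \cite{ORS22}.
\end{example}

\subsection{Main results}
We prove that over a smooth base there is no other way for the fibre dimension to jump generically. We make no assumption on the dimension, the singularities or the irreducibility of the fibres.

\begin{theorem}\label{theoremmain}
Let $\varphi\colon X\to Y$ be an elementary contraction of maximal length and relative dimension $d$ between quasi-projective manifolds. Let $Z_0$ be an irreducible component of the jumping locus, and let $y\in Z_0$ be a general point.

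Then there exist an \'etale neighbourhood $U$ of $y$ and a smooth morphism $(U,y)\to (V,0)$ such that
$$
X\times_YU\simeq X_H\times_VU
$$
over $U$, where $X_H\to V$ is one of the models {\rm (I), (II), (III)}. In particular $\varphi^{-1}(y)$ is isomorphic to $\PP^{d+1}$, $G(2,d+2)$ or $IG(2,d+3)$.
\end{theorem}

Thus the lower bound for the codimension expected by Beltrametti and Sommese is, up to one, also an \emph{upper} bound:

\begin{corollary}\label{corollarypurity}
In the situation of Theorem \ref{theoremmain}, every component of $Z$ has codimension $d+2$ or $d+3$, and the second value occurs only for odd $d$. If $\varphi$ is equidimensional outside a subset of codimension $d+4$ in $Y$, it is a projective bundle.
\end{corollary}

In the models (II) and (III) the jumping fibres fill a subvariety of codimension two. Our second result describes \emph{all} the fibres when no such subvariety exists.

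\begin{theorem}\label{theoremlinear}
In the situation of Theorem \ref{theoremmain}, suppose that $\varphi^{-1}(Z)$ has codimension at least three in $X$. Then every scheme-theoretic fibre is a projective space. If the fibre over $y$ is $\PP^{d+k}$, then over an \'etale neighbourhood $U$ of $y$ the manifold $X$ is defined in $U\times\PP^{d+k}$ by $k$ linear equations with coefficients in $\sO_U$.
\end{theorem}

Both theorems hold for any projective morphism between manifolds that is a $\PP^d$-bundle over $Y\setminus Z$ and for which $\varphi^{-1}(Z)$ contains no divisor.

Let us explain the idea of the proof of Theorem \ref{theoremmain}. We can suppose that $Z=\{y\}$. We first show that the limit $\Phi\simeq\PP^d$ of the fibres along a general tangent direction at $y$ lies in the smooth locus of $F:=\varphi^{-1}(y)$. Until the last step we work only near $\Phi$, where the singularities of $F$ play no role. The hard case is $\codim F=2$. There we compute a Chern number which counts virtually the critical points that appear above $\Phi$ after blowing up $y$ and $F$. Since $\varphi$ is smooth outside $F$, these critical points are confined to the exceptional divisor. The negativity of this divisor, together with the positivity theorem of Fulton and Lazarsfeld \cite{FL83}, forces the number to be nonpositive. This leaves only the numerical invariants of (II) and (III). The study of a fibration through the normal bundle of a limit of its fibres goes back to Ein \cite{Ein85}.

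\subsection{Further developments}
Two cases are not covered by our results. The first is that of a singular base, where the upper bound in Corollary \ref{corollarypurity} is false: the manifold
$$
\{(\omega,\Lambda) \ | \ \Lambda\in G(s+1,s+d+1), \ \omega\in\textstyle\bigwedge^s\Lambda\}
$$
has a contraction of maximal length onto the cone over $G(s,s+d+1)$, with an isolated jumping fibre over a base of dimension $s(d+1)+1$. The second is that of the fibres over special points of $Z$ when $\varphi^{-1}(Z)$ has a component of codimension two. We do not classify these fibres.

\section{Notation and basic results}

We work over $\C$. We write $\bP(V)$ for the space of lines and $\PP(V)$ for the space of rank one quotients of a vector space or bundle $V$. For intersection theory we follow \cite{Ful98}. We identify a cycle class on $\PP^d$ with its degree, and denote by $h$ the hyperplane class. We will use the following three results.

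\begin{theorem}\cite[Prop.3.1, Prop.3.5]{HN13}\label{theorembundle}
Let $\varphi\colon X\to Y$ be an equidimensional projective fibration from a normal quasi-projective variety onto a manifold. Let $L$ be a $\varphi$-ample line bundle such that the general polarised fibre is $(\PP^d,\sO(1))$. Then $\varphi_*L$ is locally free and $X\simeq\PP(\varphi_*L)$.
\end{theorem}

\begin{theorem}\cite[Thm.0.1]{CMS02}, cf.\ \cite[\S2]{HN13}\label{theoremCMS}
Let $G$ be a normal projective variety of dimension $f$, and let $L$ be an ample line bundle on $G$. An irreducible family of rational curves of $L$-degree one has dimension at most $2f-2$. If equality holds, then $(G,L)\simeq(\PP^f,\sO(1))$.
\end{theorem}

\begin{theorem}\cite{FL83}, \cite[\S8.2]{Laz04}\label{theoremFL}
Let $\sH$ be a nef vector bundle of rank $n$ on a projective scheme, and let $C\subset\sH$ be an irreducible cone of dimension $n+1$. Then its intersection $0^![C]$ with the zero section has nonnegative degree with respect to every globally generated line bundle.
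\end{theorem}

\begin{setting}\label{setting}
Let $\varphi\colon X\to Y$ be a projective fibration between quasi-projective manifolds of dimensions $n=m+d$ and $m$. Let $Z$ be its jumping locus, and set $J:=\varphi^{-1}(Z)$. We suppose that $\varphi$ is a $\PP^d$-bundle over $Y\setminus Z$ and that $\codim J\geq2$.
\end{setting}

These conditions hold in the situation of Theorem \ref{theoremmain}. The first is Theorem \ref{theoremHN}. The second holds because, for an elementary contraction, a divisor that does not dominate $Y$ is a pull-back.

We fix a point $y\in Z$ and replace $Y$ by an affine \'etale neighbourhood. By purity of the Brauer group \cite[\S6]{Gro68} we can then suppose that $X\setminus J=\PP(E|_{Y\setminus Z})$ for a coherent sheaf $E$ on $Y$. We can also suppose that $E$ has a finite free resolution and that $T_Y$ is trivial. The tautological bundle extends to a line bundle $L$ on $X$. We have $\Pic X=\Pic Y\oplus\Z L$, so $L$ is ample, and $K_X=-(d+1)L$. By the Euler sequence and the projective bundle relation, the classes
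$$
L^{d+1}\in A^{d+1}(X)\qquad\mbox{and}\qquad
\theta_j:=\ch_j(T_X)-\frac{d+1}{j!}L^j\in A^j(X)_\Q \quad (j\geq2)
$$
vanish on $X\setminus J$. Hence they are represented by cycles on $J$.

Let $F$ be the scheme-theoretic fibre over $y$, and set $V:=T_yY$. Let $Y_1\to Y$ be the blow-up of $y$, with exceptional divisor $T_0=\bP(V)$. Let $X_1$ be the normalised blow-up of $X$ along $F$, and let $\varphi_1\colon X_1\to Y_1$ be the induced fibration. By Theorem \ref{theorembundle} it is a projective bundle over its equidimensional locus. This locus meets $T_0$ in a dense open set $\Omega$.

We flatten $\varphi_1$, desingularise the base, normalise the total space and apply Theorem \ref{theorembundle} again, as in \cite[\S4]{HN13}. This gives a manifold $Y'$ with a projective birational morphism $\tau\colon Y'\to Y_1$ that is an isomorphism over the equidimensional locus. It also gives a projective bundle $\varphi'\colon X'=\PP(E')\to Y'$ and a birational morphism $\mu\colon X'\to X_1\to X$ with $\mu^*L=\sO(1)$. We still write $L$ for its pull-backs.

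We have $\det E'=\sO_{Y'}(-B)$ for a divisor $B$ that is exceptional over $Y$, and the canonical bundle formula yields
\begin{equation}\label{eqncanonical}
K_{X'/X}=(\varphi')^*(K_{Y'/Y}-B).
\end{equation}

Let $2\leq j\leq d+1$, and let $\alpha\in A^j(X)_\Q$ be represented by a cycle on $J$. Refined pull-back of this cycle shows that the class
$$
\varphi'_*(L^{d+1-j}\cdot\mu^*\alpha)
$$
is represented by a $\Q$-divisor that is exceptional over $Y$. Such a representative is unique. For an exceptional prime divisor $T\subset Y'$ we denote its coefficient by $\langle\alpha\rangle_T$. A subvariety of $J$ that is disjoint from the image of a general fibre of $\varphi'$ over $T$ contributes zero to this number. By definition, $-\langle L^{d+1}\rangle_T$ is the coefficient of $T$ in $B$.

\section{Limits of the general fibre}

In this section we attach to every component of $F$ a family of limits of the general fibre, and we compute its numerical invariants.

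\begin{lemma}\label{lemmacomponent}
Let $G$ be an irreducible component of $F$, of codimension $c$ in $X$, and let $\tilde G$ be its normalisation. There is a prime divisor $T\subset Y'$ such that $D:=(\varphi')^{-1}(T)$ defines the valuation $\operatorname{ord}_G$. Let $k$ be the coefficient of $T$ in $B$, and let $\Phi$ be a general fibre of $D\to T$.
\begin{enumerate}
\item We have $k\geq m-c$, with equality if and only if $T$ is the strict transform of $T_0$.
\item Near $\Phi$, the divisor $D$ maps submersively to the smooth locus of $\tilde G$. Set $M:=T_{D/\tilde G}|_\Phi$ and $a:=-c_1(M)$. Then $a\leq m-c$, and equality implies that $(\tilde G,L)\simeq(\PP^{n-c},\sO(1))$.
\item For $2\leq j\leq d+1$ we have
$$
\langle\theta_j\rangle_T=\frac{k}{(j-1)!}+\ch_{j-1}(M).
$$
In particular $\langle\theta_2\rangle_T=k-a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\mu^{-1}(F)$ is the preimage of a divisor in $Y'$. Let $D$ be a component of this set containing the centre of $\operatorname{ord}_G$ on $X'$, and let $b$ be the codimension of this centre. Then $\mu(D)=G$, so the discrepancies over $X$ satisfy
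$$
c-1=\disc(\operatorname{ord}_G)\geq\disc(D)+b-1\geq c+b-2.
$$
Thus $b=1$, and $D$ defines $\operatorname{ord}_G$. By \eqref{eqncanonical} the discrepancy of $T$ over $Y$ is $k+c-1$. A divisor centred at $y$ has discrepancy at least $m-1$, with equality only for $T_0$. This proves (1).

Let $\sK$ be the cokernel of $d\mu\colon T_{X'}\to\mu^*T_X$. By \eqref{eqncanonical} it is supported on $D$ in a neighbourhood of $\Phi$, and we work in this neighbourhood. Let $t$ be an equation of $D$. At the generic point of $D$ the morphism $\mu$ is the blow-up of $G$, so $t(d\mu)^{-1}$ is regular there, hence everywhere. Therefore $\sK$ is an $\sO_D$-module. It has projective dimension one over $\sO_{X'}$, so it is locally free on $D$, of rank $c-1$.

It follows that the kernel of $d\mu$ on $T_{X'}|_D$ is a subbundle isomorphic to $\sK(-D)$. This subbundle lies in $T_D$ generically, hence everywhere. Thus $\mu|_D$ has constant rank $\dim G$, and it is locally a submersion onto a smooth analytic branch of $G$. Moreover $M\simeq\sK|_\Phi$.

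A line $l\subset\Phi$ maps to a curve of $L$-degree one in the smooth locus of $\tilde G$, and $-K_{\tilde G}\cdot l=d+1+a$. It moves in a family of dimension at least $\dim G+d+a-2$. Since $\dim G-d=m-c$, statement (2) follows from Theorem \ref{theoremCMS}.

In the Grothendieck group of $X'$ we have
$$
\mu^*T_X=(\varphi')^*T_{Y'}+(\varphi')^*(E')^*\otimes L-\sO+\sK .
$$
Since $\varphi'_*L^i=0$ for $i<d$, we obtain
$$
\varphi'_*(L^{d+1-j}\cdot\mu^*\theta_j)=\frac{B}{(j-1)!}+\varphi'_*(L^{d+1-j}\cdot\ch_j\sK).
$$
The class $\ch_j\sK$ is supported on the exceptional locus of $\mu$. By Grothendieck--Riemann--Roch, near $\Phi$ it is the push-forward of a class on $D$ whose restriction to $\Phi$ is $\ch_{j-1}(M)$. This proves (3).
\end{proof}

\begin{lemma}\label{lemmamain}
Let $D_0$ be the component of $\varphi_1^{-1}(T_0)$ that dominates $T_0$, and let $F_0\subset X$ be its image. For every $w\in\Omega$, the scheme $F$ is smooth and equal to $F_0$ along the image of $\varphi_1^{-1}(w)$.
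\end{lemma}

\begin{proof}
Set $c:=\codim F_0$. Let $z\in X_1$ be a point over $w$, and let $x\in X$ be its image. The morphism $\varphi_1$ is smooth near $z$, and the image of the differential of $Y_1\to Y$ at a point $w'\in\bP(V)$ is the line $w'$. Thus the image of $d\varphi_x$ contains the line $\varphi_1(z')$ for every $z'$ close to $z$ in the fibre of $D_0\to F_0$ over $x$. This fibre has dimension at least $c-1$ at $z$, and $\varphi_1$ is finite on it. Hence $d\varphi_x$ has rank at least $c$. Near $x$ the scheme $F$ is therefore contained in a submanifold of codimension $c$, and it contains $F_0$.
\end{proof}

We call $F_0$ the \emph{main component} of $F$. Let $F^\circ$ be its intersection with the smooth locus of $F$, and let $N$ be the normal bundle of $F^\circ$ in $X$. The differential of $\varphi$ gives an exact sequence
$$
0\to N\to V\otimes\sO_{F^\circ}\to Q\to0,
$$
hence a Gauss map $g\colon F^\circ\to G(c,V)$. Near $F^\circ$ the morphism $X_1\to X$ is a smooth blow-up. Its exceptional divisor $W=\bP(N)$ has two projections
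$$
p\colon W\to F^\circ,\qquad q\colon W\to\bP(V).
$$
In particular Lemma \ref{lemmacomponent} attaches the divisor $T_0$ to $F_0$. Unless stated otherwise, $c$, $k$, $a$, $M$ and $\langle\,\cdot\,\rangle$ will refer to this component, so $k=m-c$.

For $w\in\Omega$ the projection $p$ identifies $\varphi_1^{-1}(w)\simeq\PP^d$ with
$$
\Phi_w:=\{x\in F^\circ \ | \ w\subset g(x)\},
$$
the zero scheme of the section of $Q$ defined by $w$. It has codimension $k$ in $F^\circ$, so its normal bundle is $Q|_{\Phi_w}$. Since $F$ is connected and $\dim F>d$, we have $k\geq1$. For general $w$ we write $\Phi=\Phi_w$. We have $M=N|_\Phi/w$, so there is an exact sequence
\begin{equation}\label{eqnM}
0\to M\to (V/w)\otimes\sO_\Phi\to Q|_\Phi\to0.
\end{equation}
If $c\leq d+1$, the excess intersection formula \cite[Thm.6.3]{Ful98} gives
\begin{equation}\label{eqnexcess}
\langle F_0\rangle=c_{c-1}(M).
\end{equation}

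\section{Isolated jumping fibres}\label{sectionisolated}

Throughout this section we suppose that $Z=\{y\}$. Our goal is the following statement.

\begin{proposition}\label{propositionisolated}
The scheme $F$ is smooth, and its Gauss map is an isomorphism onto one of the varieties $H$ of Example \ref{examplemodels}.
\end{proposition}

We first determine the numerical invariants. By Lemma \ref{lemmamain}, the only component of $J=F$ that meets $\Phi$ is $F_0$.

\begin{lemma}\label{lemmahighcodim}
If $c\geq3$, then $a=1$, $c=d+1$ and $m=d+2$.
\end{lemma}

\begin{proof}
The class $\theta_2$ is a combination of components of $F$ other than $F_0$, so $k-a=\langle\theta_2\rangle=0$. By Lemma \ref{lemmacomponent} the normalisation of $F_0$ is $\PP^{d+k}$, and $\Phi$ is a linear subspace. Thus $Q|_\Phi\simeq\sO(1)^{\oplus k}$, and \eqref{eqnM} yields
$$
c_d(M)=(-1)^d\binom{k+d-1}{d}\neq0.
$$
Since $M$ has rank $c-1$, we get $c\geq d+1$.

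The class $L^{d+1}$ is represented by an integral cycle supported on $F$, and $\langle L^{d+1}\rangle=-k\neq0$. Some component of this cycle meets $\Phi$, so it is contained in $F_0$. Hence $c=d+1$, and \eqref{eqnexcess} shows that $\binom{k+d-1}{d}$ divides $k$. As $d=c-1\geq2$, this implies $k=1$.
\end{proof}

\begin{lemma}\label{lemmacodimtwo}
If $c=2$, then $a=1$. Moreover either $m=d+2$, or $m=d+3$ and $d$ is odd.
\end{lemma}

\begin{proof}
We have $M=\sO_\Phi(-a)$, and $a\geq0$ by \eqref{eqnM}. By \eqref{eqnexcess} the number $k-a=\langle\theta_2\rangle$ is a rational multiple of $a$, so $a\neq0$. Then \eqref{eqnM} defines a finite morphism $\Phi\to\bP(V/w)$, and
$$
r:=m-2-d\geq0.
$$

{\em Step 1. The critical scheme.} Let $\tilde X$ be the blow-up of $X\setminus(F\setminus F^\circ)$ along $F^\circ$. Its exceptional divisor is $W$. Set $\xi:=\sO_{\tilde X}(-W)$, so that $\xi|_W=q^*\sO(1)$. By choosing coordinates centred at $y$ and shrinking $Y$, we identify $V^*$ with a space of functions on $Y$ whose differentials trivialise $\Omega_Y$. The forms $d(\eta\circ\varphi)$ with $\eta\in V^*$ define a section $s$ of the rank $n$ bundle
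$$
\sH:=\bigl(\Omega_{\tilde X}(\log W)\otimes\xi\bigr)\boxtimes\sO(1)\qquad\mbox{on }\tilde X\times\bP(V^*).
$$
Let $S$ be its zero scheme. Since $\varphi$ is smooth outside $F$, the support of $S$ is contained in $W\times\bP(V^*)$.

The restriction of $\Omega_{\tilde X}(\log W)\otimes\xi$ to $W$ is the bundle of principal parts $\sP^1_W(\xi)$. Under this identification $s$ restricts to the first jet of $\eta\in H^0(W,\xi)$.

Let $C\subset\sH|_S$ be the normal cone of $S$; it has pure dimension $n+m-1$. Every irreducible component of $C$, with its reduced structure, maps to $F^\circ$. The bundle $Q$ is generated by $V$. So for general $w$ the preimage of $\Phi=\Phi_w$ in each component is empty or of codimension $k=m-2$. The Gysin restriction $[C_\Phi]$ of $[C]$ along $\Phi\subset F^\circ$ is thus an effective cycle of dimension $n+1$, supported on the whole preimage of $\Phi$.

Set $\Sigma:=p^{-1}(\Phi)$, a projective manifold of dimension $d+1$, and
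$$
e:=\int_{\Sigma\times\bP(V^*)}c_n(\sH).
$$
The localised top Chern class of $s$ is $0^![C]$, and it is compatible with Gysin maps \cite[Prop.14.1]{Ful98}. We obtain $e$ by intersecting it first with the divisor $W\times\bP(V^*)$ and then with $\Phi\subset F^\circ$. Since $S$ is supported in this divisor, the first operation is multiplication by $-\xi$. Therefore
\begin{equation}\label{eqnkey}
e=-\,\xi\cdot0^![C_\Phi].
\end{equation}

{\em Step 2. We have $e\leq0$.} Let $S_\Phi$ be the reduced zero locus of $s$ on $\Sigma\times\bP(V^*)$. By \eqref{eqnkey} and Theorem \ref{theoremFL} it is enough to show that $\sH$ is nef on $S_\Phi$.

We have $\Sigma=\bP(\sO\oplus\sO(-a))$, and the section $q^{-1}(w)\subset\Sigma$ belongs to $|\xi-ah|$. Denote its complement by $\Sigma^\circ$. The morphism $q$ is smooth along $q^{-1}(w)$, so $S_\Phi\subset\Sigma^\circ\times\bP(V^*)$. Consider the exact sequence
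\begin{equation}\label{eqnjets}
0\to p^*Q^*\otimes\xi\to\sP^1_W(\xi)|_\Sigma\to\sP^1_\Sigma(\xi)\to0.
\end{equation}
The complete linear system $|\xi|$ on $\Sigma$ embeds $\Sigma^\circ$, so $\sP^1_\Sigma(\xi)$ is globally generated on $\Sigma^\circ$. On $\Sigma^\circ$ we also have $\xi\simeq p^*\sO_\Phi(a)$. The bundle $Q^*|_\Phi(a)$ is generated by $\bigwedge^2(V/w)^*$, by the Koszul complex of \eqref{eqnM}. Thus $\sH|_{S_\Phi}$ is an extension of globally generated bundles, so it is nef.

{\em Step 3. Computation of $e$.} Integration over $\bP(V^*)$ gives $e=\int_\Sigma c_{d+1}(\sP^1_W(\xi))$. By the relative Euler sequence we have
$$
\sP^1_W(\xi)-\sO^{\oplus m}=p^*\Omega_{F^\circ}\otimes\xi-p^*Q^*
$$
in the Grothendieck group. This class has rank $d$, so its Chern class $c_{d+1}$ does not change when we twist by $\xi^{-1}$. By \eqref{eqnM}, it follows that $e$ is the degree of the term of order $d+1$ in
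$$
\frac{(1-h)^{d+1}(1+ah-\xi)}{(1+ah)(1-\xi)^{m-1}}.
$$
On $\Sigma$ we have $h^{d+1}=0$, and $\xi^ih^{d+1-i}=a^{i-1}$ for $i\geq1$. So a form $f(h,\xi)$ of degree $d+1$ has integral $(f(1,a)-f(1,0))/a$. We obtain
$$
ae=\gamma-(-1)^{d+1},
$$
where $\gamma$ is the coefficient of $u^{d+1}$ in
$$
\frac{(1-u)^{d+1}}{(1+au)(1-au)^{m-1}}
=\frac{(1-u)^2}{1-au}\cdot\Bigl(\frac{1-u}{1-au}\Bigr)^{d-1}\cdot\frac1{1-a^2u^2}\cdot\frac1{(1-au)^r}.
$$

Suppose that $a\geq2$. Then the four factors have nonnegative coefficients and constant term one; the first is equal to
$$
1+(a-2)u+\frac{(a-1)^2u^2}{1-au}.
$$
We get $\gamma\geq a^{d-1}>1$ if $d\geq2$, and $\gamma\geq a^2>1$ if $d=1$. Thus $e>0$, which contradicts Step 2.

Hence $a=1$, and the series is $(1+u)^{-1}(1-u)^{-r}$. If $r\geq2$, then $\gamma\geq2$, and again $e>0$. If $r=1$, then $e=1$ for even $d$ and $e=0$ for odd $d$.
\end{proof}

In all cases $a=1$, so $g$ embeds every $\Phi_w$ with $w\in\Omega$ as a linear space. Set
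$$
F^\flat:=\bigcup_{w\in\Omega}\Phi_w=\{x\in F^\circ \ | \ \bP(g(x))\cap\Omega\neq\emptyset\}.
$$
This is an open subset of $F^\circ$ on which $g$ is injective. Let $H\subset G(c,V)$ be the closure of its image; it has dimension $d+k$.

\begin{lemma}\label{lemmaimage}
The variety $H$ is one of those in Example \ref{examplemodels}, and $g\colon F^\flat\to H$ is an open immersion.
\end{lemma}

\begin{proof}
If $m=d+2$, then $H=G(c,V)$ for dimension reasons, and we conclude by Zariski's main theorem.

Suppose that $m=d+3$, so $m$ is even. Then $H\subset G(2,V)$ is a hypersurface. It meets a general linear space $\bP(V/w)\subset G(2,V)$ transversally along the hyperplane $g(\Phi_w)$. Hence $H$ is the variety of planes that are isotropic for some nonzero skew form $\omega$. It is normal, so $g|_{F^\flat}$ is an open immersion. It remains to show that the radical $R$ of $\omega$ is zero. We suppose that $R\neq0$ and keep the notation of the preceding proof, where we found $e=0$. We will show that the right hand side of \eqref{eqnkey} is negative.

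The morphism $q$ identifies $\Sigma^\circ$ with $\bP(w^\perp)\setminus\{w\}$. The image of $s$ in the quotient of \eqref{eqnjets} is $\eta|_{w^\perp}$. It vanishes transversally along $\Sigma^\circ\times\{\eta_0\}$, where $\eta_0=\omega(w,\cdot)$. On this locus $s$ is a section of $p^*Q^*\otimes\xi$, which we now compute.

Let $\Lambda=\langle w,w'\rangle$. A tangent vector to $W$ at $(w',\Lambda)$ is a pair $(\delta w',\delta w)\in V/w'\oplus V/\Lambda$ such that
$$
\omega(w,\delta w')=\omega(w',\delta w).
$$
Its class in the normal space $V/\Lambda$ of $\Sigma$ is $\delta w$, and the left hand side is the derivative of $\eta_0$. So the section is $w'\mapsto\omega(w',\cdot)\in(V/\Lambda)^*$. It vanishes along $\bP(R)$, and there the image of its derivative is the annihilator of $R+w$. Consequently $S_\Phi=\bP(R)\times\{\eta_0\}$, and the cokernel of
$$
ds\colon T_{\Sigma\times\bP(V^*)}|_{S_\Phi}\to\sH|_{S_\Phi}
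$$
is the bundle $\Omega_{\bP(R)}(2)$. Its fibre at $w'$ is $\operatorname{Hom}(w',(R/w')^*)$.

The normal cone is invariant under translation by the image of $ds$ \cite[Lemma 3.2]{BF97}. So every component of $[C_\Phi]$ is the preimage of an irreducible cone in $\Omega_{\bP(R)}(2)$ of dimension $\dim R$, and the two cones have the same intersection with the zero section. One of these cones, say $\bar C$, contains the zero section.

The bundle $\Omega_{\bP(R)}(2)$ is generated by $\bigwedge^2R^*$. Hence
$$
\{(\beta,w')\in\textstyle\bigwedge^2R^*\times\bP(R) \ | \ \beta(w',\cdot)\in\bar C\}
$$
is irreducible of dimension $\dim\bigwedge^2R^*+1$. Its image in $\bigwedge^2R^*$ is closed and irreducible. It contains the degenerate forms, which form a hypersurface because $\dim R$ is even. It also contains a symplectic form, since every nonzero vector of $\Omega_{\bP(R)}(2)$ is the value of one. So the image is all of $\bigwedge^2R^*$, and a general section meets $\bar C$ in a curve. Thus $\xi\cdot0^![\bar C]>0$. The other components contribute nonnegatively by Theorem \ref{theoremFL}. We obtain $e<0$, a contradiction.
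\end{proof}

\begin{proof}[Proof of Proposition \ref{propositionisolated}]
It is enough to show that $\Omega=\bP(V)$, for then $F=F^\flat$ by Lemma \ref{lemmamain}.

The divisor $\Delta:=B-k\tau^*T_0$ is $\tau$-exceptional. Moreover $-\Delta$ is $\tau$-nef, because $E'$ is nef on the fibres of $Y'\to Y$. By the negativity lemma \cite[Lemma 3.39]{KM98} the divisor $\Delta$ is effective, and its support is a union of fibres of $\tau$. If $\tau^{-1}(w)$ is disjoint from $\Delta$, then for every curve $\Gamma\subset\tau^{-1}(w)$ we have
$$
L^{d+1}\cdot(\varphi')^{-1}(\Gamma)=\deg E'|_\Gamma=0.
$$
In this case all the fibres of $\varphi'$ over the connected set $\tau^{-1}(w)$ have the same image in $X$, so $w\in\Omega$.

We claim that if $\Lambda\in H$ and $\bP(\Lambda)$ meets $\Omega$, then $\bP(\Lambda)\subset\Omega$. Otherwise there is a line $\ell\subset\bP(\Lambda)$ meeting both $\Omega$ and its complement. Its strict transform $\ell'\subset Y'$ satisfies $\Delta\cdot\ell'>0$, so
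\begin{equation}\label{eqndrop}
\deg E'|_{\ell'}=k-\Delta\cdot\ell'<k.
\end{equation}

The flag variety $\{(w,\Lambda')\in\bP(V)\times H \ | \ w\subset\Lambda'\}$ is a $\PP^d$-bundle over $\bP(V)$, and its fibre over $w\in\Omega$ is $g(\Phi_w)$. Thus $\Lambda=g(x)$ for some $x\in F^\flat$. By Lemma \ref{lemmaimage} the set $p^{-1}(F^\flat)$ is open in the flag variety. Hence $O:=p^{-1}(F^\flat)\cap q^{-1}(\ell)$ is a smooth irreducible open subset of $\varphi_1^{-1}(\ell)$, and it contains the section $\ell\times\{x\}$. The morphism $\PP(E'|_{\ell'})\to\varphi_1^{-1}(\ell)$ is finite, and it is an isomorphism over $\ell\cap\Omega$. So it is an isomorphism over $O$.

We compute the degree of $K_{O/\ell}$ on the section in two ways. In the flag variety the section is a line in the fibre $\bP(\Lambda)$ of the projection to $H$, so the degree is $m-c=k$. In $\PP(E'|_{\ell'})$ the degree is $\deg E'|_{\ell'}$, because $L$ is trivial on the section. This contradicts \eqref{eqndrop} and proves the claim.

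Let now $w\in\bP(V)\setminus\Omega$. By the claim, all the spaces $\bP(\Lambda)$ with $w\subset\Lambda\in H$ are disjoint from $\Omega$. In cases (I) and (II) they cover $\bP(V)$, which is absurd. In case (III) they cover the hyperplane $\bP(w^\perp)$, and this hyperplane determines $w$. The complement of $\Omega$ contains only finitely many hyperplanes, so it is a finite set. Then it contains no hyperplane at all, so it is empty.
\end{proof}

\section{Proofs of main results}

We return to Setting \ref{setting}, with $Z$ of arbitrary dimension.

\begin{lemma}\label{lemmalinear}
Suppose that $(F,L)\simeq(\PP^{d+k},\sO(1))$ and that the kernel of $T_y^*Y\otimes\sO_F\to N^*$ is $\sO(-1)^{\oplus k}$. Then, after shrinking $Y$, the manifold $X$ is defined in $Y\times\PP^{d+k}$ by $k$ linear equations.
\end{lemma}

\begin{proof}
The Koszul complex resolves $\operatorname{Sym}^jN^*$ by sums of copies of $\sO(-i)$ in homological degree $i$, with $0\leq i\leq k$. Hence $H^1(F,\operatorname{Sym}^jN^*(1))=0$ for all $j$. Likewise $H^1(F,\mathcal I_j(1))=0$, where $\mathcal I_j$ is the kernel of $\operatorname{Sym}^jT_y^*Y\otimes\sO_F\to\operatorname{Sym}^jN^*$.

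By the first vanishing and the theorem on formal functions, the sections of $L|_F$ extend. After shrinking $Y$ they define an embedding $X\subset Y\times\PP^{d+k}$. The sheaves $\mathcal I_j$ are the graded pieces of the ideal $\mathcal I_X$ for the filtration by order of vanishing along $F$. By the second vanishing, the $k$ generators of $\mathcal I_1(1)\simeq\sO_F^{\oplus k}$ lift to sections of $\mathcal I_X(1)$. These sections generate $\mathcal I_X(1)$ along $F$, because $\mathcal I_1$ is the restriction to $F$ of the conormal bundle of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremmain}]
Cut $Y$ by $\dim Z_0$ general very ample divisors. By Bertini's theorem we obtain the situation of Section \ref{sectionisolated} around a general point $y\in Z_0$, with the same fibre $F$. By Proposition \ref{propositionisolated} this fibre is smooth, and its Gauss map is an isomorphism onto $H\subset G(c,V)$. Here $V$ is the normal space of $Z_0$ at $y$.

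After shrinking $Y$ we can suppose that $Z=Z_0$ is the zero fibre of a smooth morphism $v=(v_i)\colon Y\to V$. By generic flatness we can also suppose that the scheme $J=\varphi^{-1}(Z_0)$ is smooth over $Z_0$.

In case (I) Lemma \ref{lemmalinear} applies with $k=1$. So $X$ is given in $Y\times\PP^{d+1}$ by an equation $\sum f_ix_i=0$ with $f_i(y)=0$. Since $X$ is smooth along $F$, the differentials of the $d+2$ functions $f_i$ are independent at $y$. They define the required smooth morphism.

In cases (II) and (III) the submanifold $J$ has codimension two. The bundles $\det N^*_{J/X}$ and $L|_J$ agree on the Fano manifold $F$, so they agree after shrinking $Y$. Kodaira vanishing gives $H^1(X,L)=H^2(X,L)=0$. Hence the Serre construction yields a rank two bundle $\mathcal G$ and an exact sequence
$$
0\to L\to\mathcal G\to\mathcal I_J\to0,
$$
and the functions $v_i$ lift to sections of $\mathcal G$. As $\mathcal G|_J=N^*_{J/X}$, these sections generate $\mathcal G$ near $F$. So $\mathcal G^*$ is a subbundle of $V\otimes\sO_X$ that contains the section $v\circ\varphi$. This defines a $Y$-morphism
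$$
X\to\mathcal X:=X_{G(2,V)}\times_VY.
$$
Its restriction to $F$ is the Gauss map, so it is a closed immersion over a neighbourhood of $y$. In case (II) it is an isomorphism, because the dimensions agree.

In case (III) its image is a divisor that meets the general fibre $\bP(V/v)$ of $\mathcal X\to Y$ in a hyperplane. Locally around $y$, this divisor is given over $Y\setminus Z_0$ by a linear form $\lambda\in V^*\otimes\sO_Y$ with $\lambda(v)=0$. The $v_i$ form a regular sequence, so $\lambda=A(v,\cdot)$ for a skew form $A$ with coefficients in $\sO_Y$. The divisors $X$ and $\{A|_\Lambda=0\}$ in $\mathcal X$ agree outside codimension two, so they are equal. The form $A(y)$ defines $H$, hence it is symplectic. A change of frame of $V\otimes\sO_Y$ near $y$ makes $A$ constant. In the new frame $v$ is still a smooth morphism near $y$, and $X=X_H\times_VY$.
\end{proof}

Corollary \ref{corollarypurity} follows, since $\codim Z_0=\dim V$.

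\begin{proof}[Proof of Theorem \ref{theoremlinear}]
We can suppose that $Z\neq\emptyset$, and we work locally as in Setting \ref{setting}. The critical locus of $\varphi$ is nonempty and contained in $J$. It is a determinantal locus of codimension at most $d+1$, so $d\geq2$.

{\em Step 1. The fibres are irreducible.} Since $\codim J\geq3$, we have $\theta_2=0$. Let $y\in Z$, and let $G$ be any component of $F$. Its invariants from Lemma \ref{lemmacomponent} satisfy
$$
m-c\leq k=a\leq m-c.
$$
Thus $G=F_0$, and its normalisation is a morphism $\nu\colon\PP^{d+k}\to X$ with $\nu^*L=\sO(1)$. The subvariety $\Phi\subset\PP^{d+k}$ is linear, so $Q|_\Phi\simeq\sO(1)^{\oplus k}$.

{\em Step 2. If $d=2$, then $\theta_3=0$.} Write $\theta_3=\sum\beta_i[J_i]$, where the $J_i$ are the components of $J$ of codimension three. Suppose that some $\beta_i$ is not zero, and choose such an index with $Z_i:=\varphi(J_i)$ of maximal dimension. Let $y\in Z_i$ be general.

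By Step 1 the sets $J_i$ and $\varphi^{-1}(Z_i)$ agree near $F$, and no other $J_j$ with $\beta_j\neq0$ meets $F$. By generic flatness and Lemma \ref{lemmamain} the scheme $\varphi^{-1}(Z_i)$ is smooth along $\Phi$. Its normal bundle restricts to $N|_\Phi/(T_yZ_i\otimes\sO_\Phi)$, which has total Chern class $(1+h)^{-k}$. Over a general point of $T_0$ its preimage in $X'$ is the reduced divisor above $T_0$. So the excess intersection formula gives
$$
\langle\theta_3\rangle=\beta_i\,\frac{k(k+1)}2\neq0.
$$
On the other hand $\ch_2(M)=-k/2$ by \eqref{eqnM}, so $\langle\theta_3\rangle=0$ by Lemma \ref{lemmacomponent}. This is a contradiction.

{\em Step 3. The fibres are smooth.} Let $y\in Z$ be arbitrary. The kernel of $T_y^*Y\otimes\sO\to\nu^*\Omega_X$ is a reflexive sheaf on $\PP^{d+k}$ that agrees with $Q^*$ near $\Phi$. Its restriction to a plane in $\Phi$ is $\sO(-1)^{\oplus k}$. This bundle is rigid, so the same holds for a general plane.

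A reflexive sheaf on a projective space of dimension at least three splits if its restriction to a hyperplane splits \cite{AY08}. Applying this along a general flag, we see that the kernel is $\sO(-1)^{\oplus k}$. We obtain a complex of vector bundles
\begin{equation}\label{eqncomplex}
0\to\sO(-1)^{\oplus k}\to T_y^*Y\otimes\sO\to\nu^*\Omega_X\to\Omega_{\PP^{d+k}}\to0.
\end{equation}
It is exact near $\Phi$ by Lemma \ref{lemmamain}. So the locus $\Gamma$ where it is not exact has codimension at least $d+1\geq3$.

Suppose that $\Gamma\neq\emptyset$. By the acyclicity lemma \cite{PS73}, at a generic point of $\Gamma$ the complex is a free resolution of a nonzero module of finite length. By the Auslander--Buchsbaum formula $\Gamma$ then has pure codimension three, so $d=2$. Moreover $\ch_3$ of the complex is the class of a nonzero effective cycle supported on $\Gamma$. A direct computation shows that this class is $\nu^*\theta_3$, which contradicts Step 2.

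Hence \eqref{eqncomplex} is exact, and $d\varphi$ has rank $m-k=\codim F$ at every point of $F$. So the scheme $F$ is smooth and $\nu$ is an isomorphism onto it. We conclude with Lemma \ref{lemmalinear}.
\end{proof}

\end{document}
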